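# A short proof of the sharp extrapolation bound for complex permittivity, with the exact exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabovsky and Hovsepyan bounded the worst-case error in extrapolating a complex permittivity by the solution of a Fredholm equation, and conjectured that this error obeys a power law. We give a short proof of their theorem that uses two substitutions, the Cauchy–Schwarz inequality and Cauchy's formula. The proof removes the loss in the width of the half-plane from their upper bound. It also establishes the conjectured power law, whose exponent is the harmonic measure of the data band.

## 1. The problem and the result

Fix $h>0$ and $\omega_0>1$. Constants in $\lesssim$ and $\asymp$ may depend on these two numbers, but not on $\epsilon$ or on the functions involved. Put
$$
\mathbb H_h=\{\operatorname{Im}\omega>-h\},\qquad L=\partial\mathbb H_h,\qquad I=[-1,1],\qquad s=h-i\omega .
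$$
In the variable $s$, the domain $\mathbb H_h$ is the right half-plane. Let $Sf(\omega)=\overline{f(-\bar\omega)}$, and call $f$ *symmetric* if $Sf=f$. This means that, as a function of $s$, it commutes with complex conjugation.

The class $\mathcal K_h$ of permittivities consists of the symmetric analytic functions $f$ on $\mathbb H_h$ satisfying

- *passivity:* $\operatorname{Im}f(\omega)>0$ when $\operatorname{Re}\omega>0$;
- *the plasma limit:* $f(\omega)=-A\omega^{-2}+O(\omega^{-3})$ at infinity, for some $A>0$.

Such an $f$ is a Stieltjes function of $-s^2$ that vanishes at infinity. Its size $N(f)$ is defined through the classical representation [8, Theorem A.4]:
$$
f=\int_0^\infty\frac{d\sigma_f(\lambda)}{\lambda+s^2},\quad \sigma_f\ge0,\qquad N(f)=\int_0^\infty\frac{d\sigma_f(\lambda)}{\lambda+1}. \tag{1}
$$
Thus $N(f)$ is simply the value of $f$ at $s=1$. The worst-case extrapolation error is
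$$
\Delta_h(\epsilon)=\sup\left\{\frac{|f(\omega_0)-g(\omega_0)|}{\max(N(f),N(g))}:\ f,g\in\mathcal K_h,\ \ \frac{\|f-g\|_{L^2(0,1)}}{\max(N(f),N(g))}\le\epsilon\right\}.
$$

Let $H^2$ be the Hardy space of $\mathbb H_h$, with the inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$ of $L^2(L)$. A subscript $I$ refers to $L^2(I)$. Call $\phi\in H^2$ *$\epsilon$-admissible* if $\|\phi\|\le1$ and $\|\phi\|_I\le\epsilon$. Set
$$
D_h^0(\epsilon)=\sup\{|\phi(\omega_0)|:\ \phi\text{ is $\epsilon$-admissible}\},
$$
and let $D_h(\epsilon)$ be the same supremum over symmetric $\phi$. Finally, define
$$
p_\zeta(\omega)=\frac{i}{2\pi(\omega-\bar\zeta+2ih)},\qquad p=p_{\omega_0},\qquad Ku=\int_I u(x)\,p_x\,dx .
$$
Here $p_\zeta$ is the reproducing kernel of $H^2$, so $(\phi,Ku)=(\phi,u)_I$. Hence $K$ is bounded and nonnegative on $H^2$. For each $\eta>0$ the Fredholm equation
$$
(K+\eta)u_\eta=p
$$
therefore has a unique solution $u_\eta\in H^2$.

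**Theorem.**

**(a)** *For all $\epsilon>0$,*
$$
\Delta_h(\epsilon)\asymp D_h(\epsilon)\qquad\text{and}\qquad \tfrac12D_h^0(\epsilon)\le D_h(\epsilon)\le D_h^0(\epsilon).
$$

**(b)** *For $0<\epsilon<\epsilon_*:=\|p\|_I/\|p\|$ there is a unique $\eta>0$ with $\|u_\eta\|_I=\epsilon\|u_\eta\|$. For this $\eta$,*
$$
D_h^0(\epsilon)=\frac{u_\eta(\omega_0)}{\|u_\eta\|},
$$
*and the supremum is attained at $u_\eta/\|u_\eta\|$.*

**(c)** *Let $\gamma\in(0,1)$ be the harmonic measure of $I$ in $\mathbb H_h\setminus I$, evaluated at $\omega_0$. Then*
$$
\Delta_h(\epsilon)\asymp D_h^0(\epsilon)\asymp\epsilon^\gamma\qquad(0<\epsilon\le1).
$$
*Moreover, $\gamma\to0$ as $h\to0$.*

The range omitted in (b) is trivial: for $\epsilon\ge\epsilon_*$ the maximizer is $p/\|p\|$.

### What was known

The main result of Grabovsky and Hovsepyan [1] is the sharp error bound announced in their abstract and proved in their §5 and §A.2. It consists of

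- the comparison $D_h\lesssim\Delta_h\lesssim D_{h'}$ for each $h'\in(0,h)$, with a constant depending on $h'$ (Theorem 5.3);
- the inequalities $\frac12D_h^0\le D_h\le D_h^0$ (§5.2);
- statement (b) (Theorem 5.4);
- non-matching bounds $\epsilon^{\gamma_1}\lesssim D_h^0\lesssim\epsilon^{\gamma_0}$, where $\gamma_0,\gamma_1\in(0,1)$ and $\gamma_1\to0$ as $h\to0$ (Lemma A.2).

Restriction to a smaller half-plane does not increase the Hardy norm, so $D_h\le D_{h'}$. The Theorem therefore contains all four statements. The least-squares problem of [1, §4] is a separate topic and is not treated here.

The power law is conjectured in [1, 2], where it is derived for $D_h^0$ from unproved asymptotics of the eigenvalues and eigenfunctions of $K$. Those papers propose our $\gamma$, written in terms of a conformal map, as an upper bound for the exponent. They find it numerically tight for $h\ge0.6$.

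Exact exponents are known in other geometries, such as discs, strips and ellipses [3, 6, 7]. The duality proof of (b) is carried out for discrete data in [4]. Brown and Grabovsky [5] prove a power law for completely monotone functions, and remark that the argument could not be completed in the setting of [1]. I know of no other proof of the theorem of [1].

### What is new

Each step of the earlier proof is replaced by a more direct one.

| Step | In [1] | Here |
|---|---|---|
| Upper bound for $\Delta_h$ | A norm equivalence in a smaller half-plane, by explicit evaluation of a kernel | Substitution (2) |
| Lower bound for $\Delta_h$ | Spectral measures of Hardy functions, Hahn decomposition, renormalization | Substitution (3) |
| Symmetry | A circle of auxiliary extremal problems and their maximizers | The triangle inequality |
| Fredholm equation | Lagrange multipliers, convex duality, and monotonicity deferred to [2] | Cauchy–Schwarz |
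| Power bounds | Two sharp continuation theorems from [2, 3] | One Cauchy formula, (6) |

The comparison in (a) with $h'=h$ and the exact rate in (c) are new. No result of [1–7] is used. Parts (a) and (b), which make up the Fredholm bound, do not depend on (c).

### Standard facts

For $E=L$ or $E=I$, oriented from left to right, write
$$
C_Ek(\omega)=\frac1{2\pi i}\int_E\frac{k(t)\,dt}{t-\omega}.
$$
By Cauchy–Schwarz, $|C_Ek(\omega_0)|\lesssim\|k\|_{L^2(E)}$. We use two textbook facts [9].

**(F1)** On each horizontal line above $E$, the $L^2$ norm of $C_Ek$ is at most $\|k\|_{L^2(E)}$. This follows from Plancherel's theorem.

**(F2)** Every function in $H^2$ is the Poisson integral of its boundary values.

## 2. Proof of (a)

**Symmetry.** The map $S$ is an antilinear involution preserving both norms. If $\phi$ is $\epsilon$-admissible, so are the symmetric functions $\phi_1=(\phi+S\phi)/2$ and $\phi_2=(\phi-S\phi)/(2i)$. Since $\phi=\phi_1+i\phi_2$, we get $D_h\le D_h^0\le2D_h$.

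**The bound $\Delta_h\lesssim D_h$.** Let $f,g$ compete in $\Delta_h(\epsilon)$, scaled so that $\max(N(f),N(g))=1$. Since $s/(\lambda+s^2)=(\lambda/s+s)^{-1}$ has positive real part, so do $sf$ and $sg$, by (1). Take the difference of their Cayley transforms:
$$
\phi=\frac1{4(1+s)}\left(\frac1{1+sg}-\frac1{1+sf}\right)=\frac{s\,(f-g)}{4(1+s)(1+sf)(1+sg)}. \tag{2}
$$
This function is symmetric. The first expression gives $|\phi|\le1/(2|1+s|)$, so $\|\phi\|\le\sqrt\pi/2<1$. The second gives $|\phi|\le|f-g|/4$, so $\|\phi\|_I\le\sqrt2\,\epsilon/4$. Thus $\phi$ is $\epsilon$-admissible.

At $\omega_0$, the ratio $(\lambda+1)/|\lambda+s^2|$ is bounded for $\lambda\ge0$. Hence $|f(\omega_0)|,|g(\omega_0)|\lesssim1$ by (1), and (2) gives
$$
|f(\omega_0)-g(\omega_0)|\lesssim|\phi(\omega_0)|\le D_h(\epsilon).
$$

**The bound $D_h\lesssim\Delta_h$.** Let $\phi$ be symmetric and $\epsilon$-admissible. We first make it bounded, by a standard device. The function $P=2C_L|\phi|$ is symmetric, and $|P(\omega_0)|\lesssim1$. Its real part is the Poisson integral of $|\phi|$, so $\operatorname{Re}P\ge|\phi|$ by (F2). With $c=\min(1,h/2)$, the symmetric function $\psi=c\phi/(1+P)$ therefore satisfies
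$$
|\psi|\le1,\qquad|\psi|\le \tfrac h2|\phi|,\qquad|\psi(\omega_0)|\gtrsim|\phi(\omega_0)|.
$$
Now use $\psi$ to perturb the damping in a Drude permittivity:
$$
g=\frac1{s(s+2)},\qquad f=\frac1{sZ},\qquad Z=s+2+\psi. \tag{3}
$$
Both $f$ and $g$ are symmetric and equal $-\omega^{-2}+O(\omega^{-3})$.

To check passivity, note that $s\mapsto Z$ maps the right half-plane into $\{\operatorname{Re}Z>1\}$ and commutes with conjugation. The pseudohyperbolic distance between $s$ and $\bar s$ is $|\sin\arg s|$. So the Schwarz–Pick lemma gives $|\arg Z|<|\arg s|$ for nonreal $s$, which is Brune's inequality [11]. If $\operatorname{Re}\omega>0$, then $-\pi/2<\arg s<0$, and hence
$$
\arg f=-\arg s-\arg Z\in(0,\pi).
$$
Thus $f\in\mathcal K_h$. The case $\psi=0$ gives $g\in\mathcal K_h$.

Evaluating at $s=1$ gives $N(g)=\frac13$ and $N(f)\le\frac12$. Also
$$
g-f=\frac{\psi}{s(s+2)Z}.
$$
For real $\omega$ the denominator has modulus at least $2h$, so $|f-g|\le|\phi|/4$. The pair therefore competes in $\Delta_h(\epsilon)$. At $\omega_0$ the denominator is $O(1)$, so
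$$
\Delta_h(\epsilon)\gtrsim|\psi(\omega_0)|\gtrsim|\phi(\omega_0)|.\qquad\blacksquare
$$

## 3. Proof of (b)

We combine the two constraints in one inner product, as is usual in regularization theory [12]. Fix $\eta>0$, and write $u=u_\eta$ and $q=q(\eta)=\|u\|_I/\|u\|$. For every $\phi\in H^2$,
$$
\phi(\omega_0)=(\phi,(K+\eta)u)=(\phi,u)_I+\eta(\phi,u). \tag{4}
$$
By Cauchy–Schwarz,
$$
D_h^0(t)\le(tq+\eta)\|u\|\quad\text{for all }t>0,\qquad\text{with equality at }t=q. \tag{5}
$$
Indeed, at $t=q$ the bound is attained by $u/\|u\|$, and only by its unimodular multiples. It remains to solve $q(\eta)=\epsilon$.

**Existence.** The function $q$ is continuous. As $\eta\to\infty$ we have $\eta u_\eta\to p$, so $q\to\epsilon_*$.

As $\eta\to0$ we have $\|u_\eta\|\to\infty$, since otherwise a weak limit point $v$ would solve $Kv=p$. As observed in [1], this is impossible: $Kv$ is analytic off $I-2ih$, whereas $p$ has a pole at $\omega_0-2ih$. By (4), $\|u\|_I^2\le u(\omega_0)\le\|p\|\|u\|$, so $q^2\le\|p\|/\|u\|\to0$. Hence $q$ takes every value in $(0,\epsilon_*)$.

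**Uniqueness.** Suppose $q(\eta)=q(\eta')=\epsilon$ with $\eta\ne\eta'$. The equality case of (5) gives $u_\eta=b\,u_{\eta'}$ for a scalar $b$. Subtracting $(K+\eta')u_\eta=bp$ from $(K+\eta)u_\eta=p$ shows that $u_\eta$ is a multiple of $p$. Then $\epsilon=\epsilon_*$, a contradiction. $\blacksquare$

## 4. Proof of (c)

The domain $\Omega=\mathbb H_h\setminus I$ is doubly connected, and neither component of its complement is a point. So there is a conformal map $\Psi$ of $\Omega$ onto an annulus $\{r<|w|<1\}$, $0<r<1$, with $|\Psi|\to1$ at $L\cup\{\infty\}$ and $|\Psi|\to r$ at $I$ [10, Chapter 6]. By Schwarz reflection, $\Psi$ extends continuously to $L$ and has boundary values $\Psi_+$ and $\Psi_-$ on the upper and lower sides of $(-1,1)$. The harmonic measure of $I$ is $\log|\Psi|/\log r$, so
$$
|\Psi(\omega_0)|=r^\gamma,\qquad0<\gamma<1 .
$$

For $m\in\mathbb Z$ put $J_m=\Psi_+^m-\Psi_-^m$, so that $|J_m|\le2r^m$. For every $\phi\in H^2$,
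$$
\phi\,\Psi^m=C_L(\phi\,\Psi^m)+C_I(\phi\,J_m)\qquad\text{in }\Omega. \tag{6}
$$
For rational $\phi\in H^2$ this is Cauchy's formula in $\Omega$. The points $\pm1$ and $\infty$ contribute nothing, because $\Psi^m$ is bounded and $\phi=O(1/\omega)$. The general case follows by continuity, since the kernels $p_\zeta$ span a dense subspace.

Given $0<\epsilon\le1$, choose the integer $n\ge0$ with $r^{n+1}<\epsilon\le r^n$. We apply (6) with $m=-n$ and with $m=n$. The first choice follows the damping idea of Carleman and Goluzin–Krylov [13]. The second follows Faber's construction, which Ganelius adapted to doubly connected domains (see [14]).

**Upper bound.** If $\phi$ is $\epsilon$-admissible, then (6) at $\omega_0$ with $m=-n$ gives
$$
|\phi(\omega_0)|\,r^{-n\gamma}\lesssim\|\phi\|+r^{-n}\|\phi\|_I\le2 .
$$
Hence $D_h^0(\epsilon)\lesssim\epsilon^\gamma$.

**Lower bound.** Let $\phi_n=C_L(p\Psi^n)$. By (F1), $\phi_n\in H^2$ and $\|\phi_n\|\le\|p\|$. By (6),
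$$
\phi_n=p\Psi^n-C_I(pJ_n)\qquad\text{in }\Omega .
$$
Take $L^2$ norms on $I+iy$, apply (F1) to the last term, and let $y\downarrow0$. This gives $\|\phi_n\|_I\le3r^n\|p\|_I\lesssim\epsilon$. So a fixed positive multiple of $\phi_n$ is $\epsilon$-admissible. The same identity at $\omega_0$ gives
$$
|\phi_n(\omega_0)|\ge p(\omega_0)\,r^{n\gamma}-O(r^n).
$$
Since $p(\omega_0)>0$ and $\gamma<1$, we obtain $D_h^0(\epsilon)\gtrsim\epsilon^\gamma$ for small $\epsilon$. Monotonicity of $D_h^0$ extends this to all $\epsilon\le1$. Part (a) transfers both bounds to $\Delta_h$.

**The limit $h\to0$.** Let $\theta(\omega)$ be the angle under which $I-ih$ is seen from $\omega$. It is positive and harmonic in $\mathbb H_h$, and at least $\arctan(1/h)$ on $I$. The maximum principle gives $\gamma\le\theta(\omega_0)/\arctan(1/h)$. This tends to $0$, because $\theta(\omega_0)\le h/(\omega_0-1)$. $\blacksquare$

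## 5. The equation with $\eta=\epsilon^2$

For computation, [1] uses $\eta=\epsilon^2$ in place of the exact parameter in (b). The Theorem justifies this choice.

**Corollary.** *For $0<\epsilon\le1$, let $v$ solve $(K+\epsilon^2)v=p$. Then*
$$
D_h^0(\epsilon)\le\frac32\,v(\omega_0)\min\left\{\frac1{\|v\|},\frac{\epsilon}{\|v\|_I}\right\}
\qquad\text{and}\qquad
\|v\|_I\asymp\epsilon\|v\|\asymp\epsilon^{\gamma-1}.
$$
*In particular, $\Delta_h(\epsilon)\asymp\epsilon\|v\|_I$ and*
$$
\gamma=1-\lim_{\epsilon\to0}\frac{\log\|v\|_I}{\log(1/\epsilon)} .
$$

The first inequality is due to [2]. The relation $\|v\|_I\asymp\epsilon\|v\|$ is Conjecture 2.3 of [2] in the present geometry. The limit formula is obtained in [1] conditionally on that conjecture.

*Proof.* Put $q=\|v\|_I/\|v\|$ and $x=\epsilon/q$. By (5),
$$
\frac{D_h^0(\epsilon)}{D_h^0(q)}\le\frac{x+x^2}{1+x^2}\le\frac32\min(1,x).
$$
This is the first assertion, since $D_h^0(q)=v(\omega_0)/\|v\|$.

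By (c), the left side is $\gtrsim x^\gamma$. (If $q>1$, use $D_h^0(q)\le\|p\|$.) Since $0<\gamma<1$, the inequality $x^\gamma\lesssim\min(1,x)$ forces $x\asymp1$, that is, $\|v\|_I\asymp\epsilon\|v\|$. Finally,
$$
\epsilon^\gamma\asymp D_h^0(q)=(q^2+\epsilon^2)\|v\|\asymp\epsilon^2\|v\|.\qquad\blacksquare
$$
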